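\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lk}{\mathfrak k}
\newcommand{\lt}{\mathfrak t}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\title{The Nonabelian Residue Formula\\ without a Normal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact connected Lie group $K$ act on a compact symplectic manifold
$X$, with a moment map $\mu$ for which $0$ is a regular value. The residue
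formula of Jeffrey and Kirwan computes the intersection pairings of
$\mu^{-1}(0)/K$ from the fixed points of a maximal torus. We give a short
proof of the full formula, including its independence of the choices made
in defining the residue. The proof chooses suitable cocycles in the Cartan
model and leaves the symplectic form as it is. The equivariant normal form,
one of the two main ingredients of the original proof, is then replaced by
an identity in the exterior algebra of a single tangent space.
Harish-Chandra's formula is replaced by the differential of an angle. The
same argument gives Witten's asymptotic formula.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact symplectic manifold with a Hamiltonian action
of a compact connected Lie group $K$, and let $0$ be a regular value of the
moment map $\mu:X\to\lk^*$. Put $Z=\mu^{-1}(0)$. The quotient $\M=Z/K$ is an
orbifold with a symplectic form $\omega_0$, and each $\eta\in H_K^*(X)$
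induces a class $\eta_0\in H^*(\M)$. Our subject is the following result of
Jeffrey and Kirwan \cite[Theorem 8.1]{JK}.

\medskip\noindent{\bf Theorem 4.1.} {\em For every $\eta\in H^*_K(X)$,
$$
\eta_0e^{i\omega_0}[\M]=\frac{(-1)^{n_+}}{(2\pi)^{s-l}|W|\vol T}\,
\Res\Bigl(\varpi^2(\psi)\sum_{F\in\F}e^{i\mu_T(F)(\psi)}
\int_F\frac{i_F^*(\eta(\psi)e^{i\omega})}{e_F(\psi)}\,[d\psi]\Bigr).
$$
The residue does not depend on the cone, the test function or the ray used
to define it.}

\medskip\noindent
Here $T$ is a maximal torus, $W$ is the Weyl group, $s=\dim K$, $l=\dim T$,
and $\varpi$ is the product of the $n_+=(s-l)/2$ positive roots. The sum
runs over the components $i_F:F\to X$ of the fixed point set of $T$, and
$e_F$ is the equivariant Euler class of the normal bundle. The fixed points
need not be isolated, the action on $Z$ need not be free, and $0$ need not
be a regular value of the moment map $\mu_T$ of $T$.

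The earlier proofs known to us are of two kinds. The analytic ones
concentrate an integral near $Z$ and then evaluate it there. In \cite{JK}
the evaluation uses the equivariant coisotropic embedding theorem, together
with a connection and its curvature. Independence of the ray is obtained
there from Harish-Chandra's formula for the Fourier transform of a coadjoint
orbit. Witten \cite{W} deforms the integrand by an exact form depending on a
large parameter, a method developed by Vergne \cite{V1}, Paradan \cite{P} and
Sawin \cite{S}. Liu \cite{L} obtains the concentration by completing the
square in Witten's Gaussian integral. Ramacher \cite{R} uses the stationary
phase theorem on $X\times\lk$. Of these works, the treatment of basic forms
by stationary phase in \cite{KKR} is the closest to our local step.

Proofs of the second kind begin with a torus. They use induction across
walls \cite{GK}, cobordism \cite{GGK}, or localization on an orbifold
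symplectic cut \cite{JKo}; an algebraic version is in \cite{O}. A further
theorem, Martin's integration formula \cite{M}, leads from $T$ to $K$.

Our proof is analytic. Its outer frame is that of \cite[Section 8]{JK}:
abelian localization, Weyl's integration formula and Fourier inversion.
The simplification is in the three steps inside this frame.

\begin{enumerate}
\item Before integrating, we represent $\eta$ on all of $X$ by a cocycle
which is an ordinary basic form near $Z$. The residue is then a constant
times $\int_X\delta(\mu)\,\eta e^{i\omega}$. There is no boundary term and no
derivative of $\delta$.
\item This integral depends only on the values of the integrand at points
of $Z$. It is therefore unnecessary to describe $\omega$ in a neighbourhood
of $Z$, and linear algebra gives the answer.
\item We represent one factor $\varpi$ by a cocycle supported near
$\mu^{-1}(\lt^*)$. On that support the zeros of $\mu_T$ are close to $Z$,
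so they are regular points. This gives independence of the ray.
\end{enumerate}

The proof thus needs no normal form, curvature, orbital Fourier transform,
deformation, stationary phase expansion or auxiliary quotient. The devices
used instead are individually familiar, and the contribution of this paper
is to show that they suffice. That $\eta$ is cohomologous to a basic form
near $Z$ is already used in \cite{JK}. Cutting off a primitive is standard,
and is used systematically by Paradan \cite{P}. The linear algebra in step 2
is that of symplectic reduction, and underlies Faddeev's measure for
constrained systems \cite{F}. Step 3 rests on Martin's observation \cite{M}
that the root components of $\mu$ form a section of a bundle with Euler
class proportional to $\varpi$. The cocycle it uses is a product of the
usual Thom forms of the plane \cite{V2}.

Section 2 fixes conventions and states the standard results that we quote.
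Section 3 proves three lemmas, and Section 4 deduces the theorem from them.
The remaining sections are not needed for its proof. Section 5 computes the
residues of the individual terms, Section 6 derives Witten's formula, and
Section 7 checks the constants in an example.

\section{Equivariant cohomology and residues}

This section sets up the notation, states the abelian localization and Weyl
integration formulas, and recalls the definition of the residue.

Fix an invariant inner product on $\lk$. It identifies $\lk$ with $\lk^*$
and determines the measures $[d\phi]$ on $\lk$ and $[d\psi]$ on $\lt$, as
well as $\vol K$ and $\vol T$. Write
$\lk=\lt\oplus\bigoplus_{\gamma>0}\lk_\gamma$, where $\lk_\gamma$ is
identified isometrically with $\CC$ and $\exp\psi$ acts on it by
$e^{i\gamma(\psi)}$. Then $\varpi=\prod_{\gamma>0}\gamma$, and $\mu$ has
components $\mu_T:X\to\lt^*$ and $\mu_\gamma:X\to\CC$.

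We use the Cartan model with complex coefficients \cite{GS}. An equivariant
form is an equivariant polynomial map $\lk\to\Omega^*(X)$. The differential
is $D=d-\iota(V_\phi)$, where
$V_\phi(x)=\frac{d}{dt}\big|_{0}\exp(t\phi)x$. Its cohomology is invariant
under equivariant homotopy. The moment map is equivariant and satisfies
$d\mu(\phi)=\iota(V_\phi)\omega$, so $\omega+\mu(\phi)$ is a cocycle. By
Stokes' theorem the invariant entire function
\begin{equation}\label{r}
r^\eta(\phi)=\int_X\eta(\phi)\,e^{i\omega}e^{i\mu(\phi)}
\end{equation}
depends only on the class of the cocycle $\eta$. All of this applies equally
to $T$.

Let $V_1,\dots,V_s$ and $\mu_1,\dots,\mu_s$ correspond to an orthonormal basis
of $\lk$, and put $\iota_j=\iota(V_j)$. Along $Z$ the covectors
$d\mu_j=\iota_j\omega$ are independent, so the $V_j$ are independent too. An
ordinary form is {\em basic} if it is invariant and is killed by all the
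$\iota_j$. The projection $q:Z\to\M$ identifies forms on $\M$ with basic
forms on $Z$, and $q^*\omega_0=\omega|_Z$. The class $\eta_0$ is defined
through Cartan's isomorphism $H^*(\M)\cong H^*_K(Z)$. That is, a closed form
represents $\eta_0$ when its pullback by $q$ differs from $\eta|_Z$ by a
$D$-exact form.

Evaluation on $[\M]$ means integration with the symplectic orientation,
divided on each component by the order $n_0$ of the generic stabilizer in
$Z$.\footnote{The factor $n_0$ is not displayed in \cite{JK}. If $[\M]$ is
instead the fundamental class of the underlying space, the right hand side
of the formula must be multiplied by $n_0$, as in \cite{JK2}.}

\begin{theorem}[Abelian localization \cite{AB,BV}]\label{abbv}
If $\zeta$ is a $T$-equivariant cocycle on $X$, then
$$\int_X\zeta(\psi)=\sum_{F\in\F}\int_F\frac{i_F^*\zeta(\psi)}{e_F(\psi)}$$
for every $\psi\in\lt\otimes\CC$ at which no weight $\beta_{F,j}$ of the
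normal bundle of any $F$ vanishes.
\end{theorem}

Applying this to each term of the exponential series in (\ref{r}) gives
\begin{equation}\label{rF}
r^\eta(\psi)=\sum_{F\in\F}r^\eta_F(\psi),\qquad
r_F^\eta(\psi)=e^{i\mu_T(F)(\psi)}\int_F
\frac{i_F^*(\eta(\psi)e^{i\omega})}{e_F(\psi)}.
\end{equation}

We also use Weyl's integration formula \cite[Section 3.14]{DK}: if $f$ is an
invariant integrable function on $\lk$, then
\begin{equation}\label{weyl}
\int_{\lt}f\,\varpi^2\,[d\psi]=\frac{|W|\vol T}{\vol K}\int_{\lk}f\,[d\phi].
\end{equation}
This is the change of variables for $K/T\times\lt\to\lk$, a map which is
generically $|W|$ to one and has Jacobian $\varpi^2$.

A {\em test function} on the dual of a Euclidean space $E$ will mean a smooth
compactly supported function $\chi$ of integral $1$. We put
$$\hat\chi(v)=\int_{E^*}\chi(z)e^{-iz(v)}[dz],\qquad
\chi_\e(z)=\e^{-\dim E}\chi(z/\e).$$
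The function $\hat\chi$ is entire. Integration by parts shows that it
decreases rapidly on any set where the imaginary part of $v$ is bounded. If
$E=\lk$, then the restriction of $\hat\chi$ to $\lt\otimes\CC$ is
$\widehat{\chi_T}$, where the test function $\chi_T$ is the integral of
$\chi$ along the fibres of $\lk^*\to\lt^*$.

\begin{definition}[{\cite[Definitions 8.5 and 8.8]{JK}}]\label{res}
Let $\Lambda\subset\lt$ be an open convex cone on which no $\beta_{F,j}$
vanishes, and let $\xi\in\Lambda$. Let $\chi$ be an invariant test function
on $\lk^*$, and let $\rho\in\lt^*$. Let $h$ be holomorphic on $\lt-i\Lambda$,
with polynomial growth locally uniformly in the imaginary part. Whenever the
limits exist, set
\begin{align*}
\Res^{\Lambda,\chi}(h[d\psi])&=\lim_{\e\to0^+}\frac1{(2\pi i)^l}
\int_{\lt-i\xi}\hat\chi(\e\psi)h(\psi)[d\psi],\\
\Res^{\rho,\Lambda,\chi}(h[d\psi])&=\lim_{t\to0^+}
\Res^{\Lambda,\chi}\bigl(e^{it\rho(\psi)}h[d\psi]\bigr).
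\end{align*}
\end{definition}

By Cauchy's theorem the choice of $\xi$ in $\Lambda$ is immaterial. The first
residue is the case $\rho=0$ of the second.

\section{Preliminaries}

Lemma \ref{rep} chooses the cocycles. Lemma \ref{fourier} turns a regularized
integral over a Lie algebra into an integral over a level set, and Lemma
\ref{linear} evaluates the latter.

\begin{lemma}\label{rep}
{\bf (a)} Let $\eta\in H_K^*(X)$, and fix a closed form representing
$\eta_0$. Then $\eta$ has a representative which near $Z$ is a basic form
independent of $\phi$, and whose restriction to $Z$ is $q^*\eta_0$.

{\bf (b)} For every $\delta>0$, the class $\varpi\in H_T^*(X)$ has a
representative $\tau$ supported where $|\mu_\gamma|\le\delta$ for all
$\gamma>0$.
\end{lemma}

\begin{proof}
(a) Start with any representative $\eta$. Let $p:U\to Z$ be an invariant
tubular neighbourhood. The form $p^*q^*\eta_0$ is closed and basic. By the
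definition of $\eta_0$ and homotopy invariance, $\eta-p^*q^*\eta_0=Da$ on $U$
for some equivariant form $a$. Take an invariant $g\in C_c^\infty(U)$ equal
to $1$ near $Z$. Then $\eta-D(ga)$ equals $p^*q^*\eta_0$ near $Z$.

(b) Where $\mu_\gamma\ne0$, the form $a_\gamma=d\arg\mu_\gamma$ is closed and
$T$-invariant, and $a_\gamma(V_\psi)=\gamma(\psi)$. Hence $Da_\gamma=-\gamma$.
Take a smooth function $g$ on $\RR$ equal to $0$ near $0$ and to $1$ on
$[\delta,\infty)$. The cocycle $\gamma+D\bigl(g(|\mu_\gamma|)a_\gamma\bigr)$
is defined on $X$, represents $\gamma$, and vanishes where
$|\mu_\gamma|>\delta$. Let $\tau$ be the product of these cocycles.
\end{proof}

Let $E$ be a Euclidean space of dimension $m$, and let $f:X\to E^*$ be smooth,
with components $f_1,\dots,f_m$ in an orthonormal basis. At a regular point
of $f$, the top degree part of a form $\alpha$ can be written as
$\nu\wedge df_1\cdots df_m$. The restriction of $\nu$ to the fibre of $f$
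depends only on the value of $\alpha$ at that point, and we denote it by
$\alpha/df$. We orient the fibre so that $\alpha/df$ is positive when
$\alpha$ is.

\begin{lemma}\label{fourier}
Let $\alpha(v)=\sum_Jv^J\alpha_J$ be a form on $X$ depending polynomially on
$v\in E$, and let $\chi$ be a test function on $E^*$. Suppose that every zero
of $f$ in $\supp\alpha=\bigcup_J\supp\alpha_J$ is a regular point. Then
$$
L(y)=\lim_{\e\to0^+}\frac1{(2\pi)^m}\int_E\hat\chi(\e v)\,e^{-iy(v)}
\Bigl(\int_X\alpha(v)e^{if(v)}\Bigr)[dv]
$$
exists and is smooth for $y$ near $0$. If $\alpha$ is independent of $v$ near
$f^{-1}(0)$, then $L(0)=\int_{f^{-1}(0)}\alpha/df$.
\end{lemma}

\begin{proof}
By compactness there is a ball about $0$ over which all points of
$\supp\alpha$ are regular. Use a partition of unity and take the $f_j$ among
the local coordinates. This shows that
$g_J(y)=\int_{f^{-1}(y)}\alpha_J/df$ is smooth on the ball, and is the density
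there of the pushforward of the top degree part of $\alpha_J$. For small $y$
and $\e$, Fourier inversion turns the expression under the limit into
$$
\sum_J(i\partial_y)^J\int_X\chi_\e(f-y)\,\alpha_J
=\sum_J(i\partial_y)^J\int_{E^*}\chi(z)\,g_J(y+\e z)[dz].
$$
Hence $L=\sum_J(i\partial)^Jg_J$ near $0$. Under the last hypothesis, $g_J$
vanishes near $0$ for each $J\neq0$.
\end{proof}

\begin{lemma}\label{linear}
If a form $\alpha$ is basic near $Z$ and $\alpha|_Z=q^*\alpha_0$, then
$$\int_Z\alpha e^{i\omega}/d\mu=i^s\vol K\cdot\alpha_0e^{i\omega_0}[\M].$$
\end{lemma}

\begin{proof}
Choose smooth sections $\theta_1,\dots,\theta_s$ of $T^*X|_Z$ with
$\theta_j(V_k)=\delta_{jk}$. Fix $x\in Z$, work in the exterior algebra of
$T_x^*X$, and put
$$\sigma=\omega-\sum_j\theta_j\,d\mu_j .$$
Since $V_k$ is tangent to $Z$, we have $\iota_kd\mu_j=0$. Together with
$\iota_k\omega=d\mu_k$ this gives $\iota_k\sigma=0$. Now expand the product in
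$$\alpha e^{i\omega}=\alpha e^{i\sigma}\prod_j(1+i\theta_j\,d\mu_j).$$
A term which omits the factor $\theta_k\,d\mu_k$ is killed by $\iota_k$, so it
has no top degree part. Therefore, in top degree,
$$\alpha e^{i\omega}=i^s\,\alpha e^{i\sigma}\,\theta_s\cdots\theta_1\,
d\mu_1\cdots d\mu_s .$$
The $d\mu_j$ vanish on $T_xZ$, so $\sigma$ restricts there to $q^*\omega_0$.
Thus, in top degree on $Z$,
\begin{equation}\label{key}
\alpha e^{i\omega}/d\mu=i^s\,q^*(\alpha_0e^{i\omega_0})\,\theta_s\cdots\theta_1 .
\end{equation}
If $\dim X=2n$, the case $\alpha=1$ shows that $Z$ is oriented by
$q^*\omega_0^{n-s}\,\theta_s\cdots\theta_1$. The form
$\theta_s\cdots\theta_1$ gives a generic orbit the volume $\vol K/n_0$, and
the union of the other orbits has measure zero. Integrating (\ref{key}) first
along the orbits proves the lemma.
\end{proof}

\section{The proof of the residue formula}

We apply Lemma \ref{fourier} twice. Applied to $\mu$ it gives the value of the
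residue, and applied to $\mu_T$ it gives independence of the ray.

\begin{theorem}\label{main}
Let $\eta\in H^*_K(X)$. For all $\rho$, $\Lambda$ and $\chi$ as in Definition
\ref{res}, the following residue exists, and
$$
\eta_0e^{i\omega_0}[\M]=\frac{(-1)^{n_+}}{(2\pi)^{s-l}|W|\vol T}\,
\Res^{\rho,\Lambda,\chi}\Bigl(\varpi^2\sum_{F\in\F}r_F^\eta\,[d\psi]\Bigr).
$$
\end{theorem}

\begin{proof}
By (\ref{rF}) the sum is the entire function $r^\eta$. By (\ref{r}) it grows
at most polynomially when the imaginary part of $\psi$ is bounded. We may
therefore move the contour in Definition \ref{res} from $\lt-i\xi$ to $\lt$.
The residue in question is then $\lim_{t\to0^+}R(-t\rho)$, where
$$
R(y)=\lim_{\e\to0^+}\frac1{(2\pi i)^l}\int_{\lt}\hat\chi(\e\psi)\,
e^{-iy(\psi)}\,\varpi^2(\psi)\,r^\eta(\psi)[d\psi].
$$

First we compute $R(0)$. Represent $\eta$ as in Lemma \ref{rep}(a). Apply in
turn Weyl's formula (\ref{weyl}), Lemma \ref{fourier} with $f=\mu$ and
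$\alpha=\eta e^{i\omega}$, and Lemma \ref{linear}:
\begin{align*}
R(0)&=\frac{|W|\vol T}{(2\pi i)^l\vol K}\,
\lim_{\e\to0^+}\int_{\lk}\hat\chi(\e\phi)\,r^\eta(\phi)[d\phi]\\
&=\frac{|W|\vol T}{(2\pi i)^l\vol K}\,(2\pi)^s\int_Z\eta e^{i\omega}/d\mu\\
&=(2\pi i)^{s-l}\,|W|\vol T\cdot\eta_0e^{i\omega_0}[\M].
\end{align*}
Since $i^{s-l}=(-1)^{n_+}$, this is the theorem for $\rho=0$.

It remains to show that $R$ is defined and continuous near $0$. Choose
$\delta>0$ so that $\mu$ is a submersion wherever $|\mu|\le n_+\delta$, and
take $\tau$ from Lemma \ref{rep}(b). As $\tau$ is cohomologous to $\varpi$,
$$
\varpi^2(\psi)\,r^\eta(\psi)=\int_X\tau(\psi)\,\varpi(\psi)\,\eta(\psi)\,
e^{i\omega}\,e^{i\mu_T(\psi)} .
$$
At a zero of $\mu_T$ in $\supp\tau$ we have $|\mu|\le n_+\delta$. So $\mu$ is
a submersion there, and hence so is $\mu_T$. Lemma \ref{fourier}, with
$f=\mu_T$, $\alpha=\tau\varpi\eta e^{i\omega}$ and the test function
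$\chi_T$, shows that $R$ is smooth near $0$.
\end{proof}

\noindent{\em Remark:} Nondegeneracy of $\omega$ was used only to orient $X$
and $\M$.

\section{The residues of the individual terms}

In applications one takes the residue in Theorem \ref{main} term by term. We
show here that this is legitimate for generic $\rho$, and that it reduces to
residues in one variable. The partial fraction argument is the standard one;
see Brion and Vergne \cite{BrV}.

Fix $\xi\in\Lambda$. Choose a finite spanning set $B\subset\lt^*$ whose
elements are positive at $\xi$ and which contains each $\beta_{F,j}$ up to
sign. We normalize weights so that $\exp\psi$ acts by
$e^{2\pi i\beta_{F,j}(\psi)}$. Then $e_F$ is $\prod_j\beta_{F,j}$ plus a
nilpotent class. Hence $\varpi^2r_F^\eta$ is $e^{i\mu_T(F)(\psi)}$ times a
rational function whose denominator is a product of elements of $B$. We write
$\Res_0$ for the ordinary residue at $0\in\CC$.

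\begin{prop}\label{terms}
{\bf (a)} Every such rational function is a linear combination of monomials
$\beta^m=\beta_1^{m_1}\cdots\beta_l^{m_l}$, where
$\beta_1,\dots,\beta_l\in B$ form a basis and $m\in\ZZ^l$.

{\bf (b)} Let $\lambda=\sum_j\lambda_j\beta_j$ with all $\lambda_j\ne0$. Then
$\Res^{\Lambda,\chi}(e^{i\lambda}\beta^m[d\psi])$ equals
$$
P_m(\lambda)=\begin{cases}
|\det\beta|^{-1}\prod_j\Res_0\bigl(w^{m_j}e^{i\lambda_jw}\bigr)
&\text{if all }\lambda_j>0,\\
0&\text{otherwise,}\end{cases}
$$
where the determinant is taken in an orthonormal basis.

{\bf (c)} Suppose that all coordinates of $\rho$ are nonzero in every basis
drawn from $B$. Then each
$\Res^{\rho,\Lambda,\chi}(\varpi^2r_F^\eta[d\psi])$ exists and is independent
of $\chi$. The sum of these residues is the residue in Theorem \ref{main}.
\end{prop}

\begin{proof}
(a) Order $B$. If the distinct factors of a denominator are dependent, one of
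them, say $\beta$, is a combination $\sum c_j\beta_j$ of earlier ones.
Multiply by $1=\sum c_j\beta_j/\beta$. In each resulting term one factor of
the denominator has been replaced by a later one, so this process stops. The
distinct factors are then independent. Extend them to a basis drawn from $B$,
and expand the numerator in that basis.

(b) Suppose first that all $m_j\le-2$. In the coordinates
$w_j=\beta_j(\psi)$, the integral
$(2\pi i)^{-l}\int_{\lt-i\xi}e^{i\lambda}\beta^m[d\psi]$ is an absolutely
convergent product of integrals along horizontal lines below $0$. Close the
$j$th line upwards if $\lambda_j>0$ and downwards otherwise. The result is
$P_m(\lambda)$. By Fubini's theorem,
$$
\frac1{(2\pi i)^l}\int_{\lt-i\xi}\hat\chi(\e\psi)\,e^{i\lambda}\beta^m[d\psi]
=\int_{\lt^*}\chi_T(y)\,P_m(\lambda-\e y)[dy].
$$
Near a point whose coordinates are all nonzero, $P_m$ is a polynomial. Near
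such a point and for small $\e$, applying $-i\partial/\partial\lambda_j$
raises $m_j$ by one on both sides. So the identity holds there for all $m$.
Now let $\e\to0$.

(c) In each basis, the coordinates of $\mu_T(F)+t\rho$ are nonzero and of
constant sign for small $t>0$. Hence $P_m(\mu_T(F)+t\rho)$ is a polynomial in
such $t$, and has a limit as $t\to0^+$. The last assertion follows by
linearity.
\end{proof}

\begin{corollary}\label{rankone}
Let $K$ be $SO(3)$ or $SU(2)$, and put $c=1$ or $c=2$ respectively. If $T$ is
identified with $\RR/\ZZ$, then
$$\eta_0e^{i\omega_0}[\M]=-\frac{c^2}{2}\,
\Res_0\Bigl(\psi^2\sum_{\mu_T(F)>0}r_F^\eta(\psi)\Bigr).$$
\end{corollary}

\begin{proof}
Here $\vol T=1$ and $\varpi(\psi)=2\pi c\,\psi$. Take $\Lambda=(0,\infty)$ and
$\rho<0$.
\end{proof}

Up to the normalization of the root, this is \cite[Corollary 8.2]{JK}.

\section{Extension to Witten's integral}

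This section obtains Witten's formula \cite{W} from the same three lemmas. Let
$\Theta(\phi)=-|\phi|^2/2$, regarded as a class in $H^4_K(X)$, and set
$$
\I_\eta(\e)=\frac1{(2\pi i)^s\vol K}\int_{\lk}e^{-\e|\phi|^2/2}\,
r^\eta(\phi)[d\phi].
$$
The following statement implies \cite[Theorem 7.1(b)]{JK}. For treatments by
Witten's own method, see \cite{P,S}.

\begin{theorem}
Suppose $b>0$ and $|\mu|^2$ has no critical value in $(0,b)$. Then there is an
$M$ such that, as $\e\to0^+$,
$$\I_\eta(\e)=\eta_0e^{\e\Theta_0}e^{i\omega_0}[\M]
+O\bigl(\e^{-M}e^{-b/2\e}\bigr).$$
\end{theorem}

\begin{proof}
Write $\eta=\sum_J\phi^J\eta_J$. For a Schwartz function $g$ on $\lk^*$ put
$$
u_\eta(g)=\frac{1}{(2\pi i)^s\vol K}\int_{\lk}\hat g\,r^\eta\,[d\phi]
=\frac1{i^s\vol K}\sum_J\int_X\bigl((-i\partial)^Jg\bigr)(\mu)\,
\eta_Je^{i\omega}.
$$
This distribution has compact support and finite order, and depends only on
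the class of $\eta$. By Section 3 it is a smooth function near $0$, with value
$\eta_0e^{i\omega_0}[\M]$ at $0$. We have $\I_\eta(\e)=u_\eta(G_\e)$, where
$G_\e(z)=(2\pi\e)^{-s/2}e^{-|z|^2/2\e}$. Hence $\I_\eta(\e)$ tends to that
value as $\e\to0^+$.

The $k$th derivative of $\I_\eta$ is $\I_{\Theta^k\eta}$. Choose $N\geq1$ with
$4N>\dim\M$ and put $\zeta=\Theta^N\eta$. By Taylor's theorem it is enough to
prove that $\I_\zeta(\e)=O(\e^{-M}e^{-b/2\e})$.

Since $\zeta_0=0$, Lemma \ref{rep}(a) gives a representative of $\zeta$ which
vanishes on a neighbourhood of $Z$. For $b'<b$, the downward gradient flow of
$|\mu|^2$ in an invariant metric carries $\{|\mu|^2\le b'\}$ into this
neighbourhood in finite time. Pulling back by the flow gives a representative
which vanishes on $\{|\mu|^2\le b'\}$. Thus $u_\zeta$ is supported in
$\{|z|^2\ge b\}$.

Take a smooth function $h$ equal to $0$ on $(-\infty,-2]$ and to $1$ on
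$[-1,\infty)$. Then $\I_\zeta(\e)$ is the value of $u_\zeta$ on
$h\bigl((|z|^2-b)/\e\bigr)G_\e(z)$. On $\mu(X)$, each derivative of this
function is bounded by $e^{-b/2\e}$ times a polynomial in $1/\e$. This gives
the estimate.
\end{proof}

\section{An example}

We check the constants for the diagonal action of $SO(3)$ on $X=(S^2)^N$, with
$N\ge3$ odd and each sphere of area $2$. On each factor, the poles have
$\mu_T=\pm1$ and Euler class $\pm\psi$. A fixed point with $k$ entries at the
south pole therefore has $\mu_T=N-2k$ and $e_F=(-1)^k\psi^N$. Corollary
\ref{rankone} with $\eta=1$ gives the familiar volume formula
$$
\frac{\omega_0^{N-3}}{(N-3)!}[\M]=-\frac1{2\,(N-3)!}\sum_{k<N/2}(-1)^k
\binom Nk(N-2k)^{N-3}.
$$

For $N=3$ the right hand side is $-\frac12(1-3)=1$. This is correct, since
$SO(3)$ acts simply transitively on the triples of unit vectors with sum zero.
If $SO(3)$ is replaced by $SU(2)$, then $c=2$ and each Euler class is
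multiplied by $8$. The result is $\frac12$, in agreement with $n_0=2$.

\end{document}
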